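\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}
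\DeclareMathOperator{\cond}{cond}

\title{Primitive divisors of shifted elliptic divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ and $Q$ be independent points of an elliptic curve and let $B_n$ be the denominator of $x(nP+Q)$. Over a number field the logarithmic norm of $B_n$ has order $n^2$. We prove that the part of $B_n$ shared with the earlier terms has logarithmic norm $O(n^{2-1/30})$. It follows that a weak form of the $abc$ conjecture implies that all large terms have a primitive divisor, as predicted by Everest and Shparlinski. Over function fields of any characteristic, for curves with non-constant $j$-invariant, we obtain this conclusion unconditionally. We then treat the numerators of $f(nP)$, for $f$ a rational function on the curve.
\end{abstract}

\section{Introduction}

In this paper $K$ is either a number field or the function field of a smooth projective curve over an algebraically closed field $k$. In the first case $\deg\fa$ denotes the logarithm of the norm of an ideal $\fa$. In the second case a prime is a point of the curve, an ideal is an effective divisor written multiplicatively, and $\deg\fa$ is its degree.

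\begin{definition}
Let $(B_n)_{n\geq1}$ be a sequence of non-zero ideals. A \emph{primitive divisor} of $B_n$ is a prime that divides $B_n$ and none of $B_1,\dots,B_{n-1}$. A \emph{primitive prime power} of $B_n$ is a power of a prime with the same property.
\end{definition}

\begin{definition}
Let $E/K$ be an elliptic curve given by a Weierstrass equation. We always assume that the coefficients are integral if $K$ is a number field, and that $j(E)\notin k$ if $K$ is a function field. Let $P,Q\in E(K)$, with $P$ non-torsion and $nP+Q\neq O$ for $n\geq1$, and let $B_n$ be the denominator of $x(nP+Q)$. We call $(B_n)_{n\geq 1}$ a \emph{shifted elliptic divisibility sequence}. Two points are \emph{independent} if they are linearly independent over $\End(E)$, the ring of endomorphisms over $\overline K$.
\end{definition}

If $Q=O$, all large terms have a primitive divisor. This is due to Silverman \cite{Sil88} over $\Q$ and to Cheon and Hahn \cite{CH} over number fields; for function fields see \cite{IMSSS,Nas}. For the curves $y^2=x^3+ax$ there are explicit versions by Voutier and Yabuta \cite{VY} and by Verzobio \cite{V1728}. All these proofs use the fact that a non-primitive divisor of $B_n$ divides $B_{n/q}$ for some prime $q\mid n$. Only a few earlier terms matter, and they are much smaller than $B_n$.

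Everest and Shparlinski \cite{ES} stated the expectation that the same conclusion holds for every $Q$. They proved that $N$ consecutive terms of large index have $\gg N$ prime factors in all. Verzobio \cite{Vtors,VCM} proved the conjecture over number fields when $Q$ is torsion and, more generally, when $P$ and $Q$ satisfy a linear relation with integer coefficients. Slob \cite{Slob} treated torsion points $Q$ over function fields, under conditions on the order of $Q$ and on the characteristic. These proofs go back to a divisibility sequence. The case of independent points has remained open (see \cite{Bhakta} for a problem where it is needed).

In that case any earlier term may share a factor with $B_n$. Minkowski's theorem, used as in \cite{GM}, gives $\deg\gcd(B_m,B_n)\ll n$ for $m<n$. The sum of these bounds has order $n^2$, which is also the order of $\deg B_n$. Our main estimate saves a power of $n$.

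\begin{theorem}\label{main}
Let $K$ be a number field and let $P,Q\in E(K)$ be independent. There is an effectively computable constant $c=c(E,K,P,Q)$ such that, for every $n$,
\[
\sum_{m=1}^{n-1}\deg\gcd(B_m,B_n)\leq c\,n^{2-1/30}.
\]
Consequently
\[
\deg\frac{B_n}{\gcd(B_n,B_1B_2\cdots B_{n-1})}\sim\deg B_n\qquad(n\to\infty),
\]
and $B_n$ has a primitive prime power for all large $n$.
\end{theorem}

To pass from prime powers to primes, one has to know that the radical of $B_n$ is not too small. For $u\in K\setminus\{0,1\}$, let $\cond(u)$ be the sum of $\deg\p$ over the primes at which $u$ or $1-u$ is not a unit, and let $h(u)$ be the logarithmic height relative to $K$. For a number field $K$, the $abc$ conjecture says that $h(u)\leq(1+\varepsilon)\cond(u)+O_{K,\varepsilon}(1)$. By the \emph{weak $abc$ conjecture} for $K$ we mean the inequality
\begin{equation}\label{wabc}
h(u)\ll_K(1+\cond(u))^{1.01}.
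\end{equation}
Over $\Q$ it reads $\log c\ll(\log\rad(abc))^{1.01}$ for coprime positive integers with $a+b=c$. It follows from any bound for $c$ that is polynomial in $\rad(abc)$.

\begin{theorem}\label{prim}
Let $P,Q\in E(K)$ be independent. Then $B_n$ has a primitive divisor for all large $n$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $K$ is a function field, of any characteristic;
\item $K$ is a number field and the weak $abc$ conjecture holds for its finite extensions;
\item $K$ is a number field and the $abc$ conjecture holds for $K$.
\end{enumerate}
\end{theorem}

Over number fields, then, the existence of primitive prime powers is unconditional, but we do not prove the conjecture of \cite{ES} itself without a hypothesis. The last section deals with other functions on the curve.

\begin{theorem}\label{general}
Let $P\in E(K)$ and $f\in K(E)^*$, and suppose that $f$ has a zero $Z\in E(\overline K)$ such that $P$ and $Z$ are independent. Let $A_n$ be the numerator of $f(nP)$, with $A_n=(1)$ if $f(nP)\in\{0,\infty\}$. In cases (a) and (b) above, $A_n$ has a primitive divisor for all large $n$. Over every number field, $A_n$ has a primitive prime power for all large $n$.
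\end{theorem}

For example, this applies to the numerators of $x(nP)$ on $y^2=x^3+ax+b$ when $P$ and $(0,\sqrt b)$ are independent.

Greatest common divisors of this kind were related to Vojta's conjecture by Silverman \cite{Sil05}, in analogy with \cite{BCZ}. The recent preprint \cite{blowup} proves Vojta's conjecture for blow-ups of abelian surfaces, and Gao \cite{Gao} proves the corresponding inequality over function fields of characteristic zero. These results bound a logarithmic gcd by $\varepsilon$ times a height, outside an exceptional set. Applied to the bases used in Section \ref{secproof}, an inequality of that shape should give $o(n^2)$ in Theorem \ref{main}, but it does not by itself save a power of $n$. We do not use these results. Over function fields of characteristic zero, common factors can also be controlled by theorems on unlikely intersections \cite{GHT}, so the main interest of case (a) is in positive characteristic.

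Our proof gives no new bound for a single gcd. Instead, we show that few of them can be large (Proposition \ref{gap}). Each gcd is attached to a point of $E\times E$. If many such points are close together in the Mordell--Weil lattice, a determinant in the style of \cite{BP} forces them onto a curve of small degree. A version of Mumford's gap principle \cite{Mumford} then bounds their number.

\section{Preliminaries}

Heights are logarithmic and relative to $K$, so a prime $\p$ has weight $\deg\p$ in the product formula. The height of a polynomial is the projective height of its coefficients. For $z=(z_1,z_2)\in\PP^1(K)^2$ we put $h(z)=h(z_1)+h(z_2)$, and we set $x(O)=\infty$.

\begin{lemma}\label{height}
The group $E(K)$ is finitely generated, the canonical height $\hat h$ is a positive definite quadratic form on $E(K)\otimes\R$, and $h(x(R))=2\hat h(R)+O(1)$.
\end{lemma}
\begin{proof}
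See \cite[Chapter VIII]{AEC} for number fields and \cite[Chapters 5 and 6]{Lang} for function fields, where we use that $j(E)\notin k$.
\end{proof}

We write $\abs R=\hat h(R)^{1/2}$. Fix a finite set $S$ of primes outside which the equation of $E$ is integral and has good reduction. For $R\neq O$, let $\fd(R)$ be the ideal whose square is the prime-to-$S$ part of the denominator of $x(R)$. Every ideal prime to $S$ is considered to divide $\fd(O)$. By Lemma \ref{height},
\begin{equation}\label{triv}
\deg\fd(R)\leq\abs R^2+O(1)\qquad(R\neq O).
\end{equation}
If $K$ is a number field, Siegel's theorem \cite[Theorem IX.3.1]{AEC} gives
\begin{equation}\label{siegel}
\deg B_n\sim2\deg\fd(nP+Q)\sim2\hat h(P)n^2.
\end{equation}

\begin{lemma}\label{cong}
Let $\p\notin S$ and $i\geq1$. The points $R$ with $\p^i\mid\fd(R)$ form a subgroup of $E(K)$, stable under the endomorphisms defined over $K$. If $\p^i\mid\fd(R-R')$, then $x(R)$ and $x(R')$ have the same image in $\PP^1(\OO_\p/\p^i)$.
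\end{lemma}
\begin{proof}
The equation defines an abelian scheme $\mathcal E$ over the local ring $\OO_\p$, and the set in question is the kernel of $E(K)=\mathcal E(\OO_\p)\to\mathcal E(\OO_\p/\p^i)$. Endomorphisms extend to $\mathcal E$, and $x$ extends to a morphism $\mathcal E\to\PP^1$ over $\OO_\p$.
\end{proof}

\begin{lemma}\label{bezout}
Let $e,\eta\geq1$. Let $Z_1\neq Z_2$ be irreducible curves in $\PP^1\times\PP^1$ over $\overline K$, whose bidegrees have all their entries between $1$ and $e$. Suppose that each of them contains more than $2e^2$ points of $\PP^1(K)^2$ of height at most $\eta$. Then every $K$-rational point of $Z_1\cap Z_2$ has height $O(e^4\eta)$, with a constant that depends only on $K$.
\end{lemma}
\begin{proof}
Let $(a,b)$ be the bidegree of $Z_1$. By B\'ezout's theorem, a form of bidegree $(a,b)$ that vanishes at more than $2ab$ points of $Z_1$ is proportional to the equation of $Z_1$. So the given points impose a linear system over $K$, in $O(e^2)$ unknowns, with a one-dimensional space of solutions. Each row has height at most $e\eta$. By Cramer's rule, $Z_1$ has an equation $F_1$ over $K$ with $h(F_1)\ll e^3\eta$. The same holds for an equation $F_2$ of $Z_2$.

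The resultant of $F_1$ and $F_2$ with respect to the second pair of variables is a non-zero binary form. It is a determinant of size at most $2e$, so its height is $O(e^4\eta)$. It vanishes at the first coordinate of every common point, and a $K$-rational zero of a non-zero binary form $F$ has height at most $h(F)+O(1)$. The second coordinate is treated in the same way.
\end{proof}

The next lemma is the only place where the hypotheses of Theorem \ref{prim} are used. Its proof consists of Siegel's reduction to a unit equation and of the argument of Elkies \cite{Elkies}.

\begin{lemma}\label{radical}
Let $P,Q\in E(K)$ with $P$ non-torsion. In each of the cases (a), (b), (c) of Theorem \ref{prim}, we have $\deg\rad\fd(nP+Q)\gg n^{1.98}$ for all large $n$.
\end{lemma}
\begin{proof}
Put $R=nP+Q$. We begin with cases (a) and (b). Let $\ell=3$ in characteristic $2$ and $\ell=2$ otherwise. Choose a finite extension $K'$ over which $E[\ell]$ is rational and there are points $P',Q'$ with $\ell P'=P$ and $\ell Q'=Q$. Let $e_1,e_2,\dots$ be the distinct abscissas of the points of order $\ell$, and put
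\[
R'=nP'+Q',\qquad u_i=\frac{x(R')-e_1}{e_i-e_1}\quad(i\geq2),\qquad\text{so that}\quad 1-u_i=\frac{e_i-x(R')}{e_i-e_1}.
\]
We compute $h$ and $\cond$ in $K'$. By Lemma \ref{height}, $h(u_i)\gg n^2$. Outside a fixed finite set of primes, if $u_i$ or $1-u_i$ is not a unit, then $R'$ reduces to an $\ell$-torsion point and $R=\ell R'$ reduces to $O$. Hence
\[
\cond(u_i)\leq[K':K]\deg\rad\fd(R)+O(1).
\]
In case (b) we conclude by \eqref{wabc}, since $2/1.01>1.98$.

In case (a), one of the ratios $u_2/u_i=(e_i-e_1)/(e_2-e_1)$ is non-constant. If $\ell=2$ this holds because the ratio with $i=3$ is a Legendre parameter of $E$. In characteristic $2$, the ratios do not depend on the Weierstrass equation, so we may take $y^2+xy=x^3+a_2x^2+a_6$ with $a_6=1/j(E)$. The $e_i$ are then the roots of $x^4+x^3+a_6$. Suppose that $e_i=e_1+c_i\theta$ with all $c_i\in k$. The coefficient of $x^3$ gives $\theta\sum c_i=1$, so $\theta\in k$. The coefficient of $x^2$ gives $e_1=\theta^2\sum_{i<j}c_ic_j\in k$. Thus $a_6\in k$, a contradiction.

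The non-constant ratio does not depend on $n$. In characteristic $p$, choose a power $q$ of $p$ such that this ratio is not a $q$-th power in $K'$. Then for each $n$ one of the $u_i$, say $u$, is not a $q$-th power, and its inseparable degree is less than $q$. In characteristic zero take $q=1$ and $u=u_2$. The Riemann--Hurwitz formula for the separable part of $u$ gives $h(u)\leq q(2g-2+\cond(u))$, where $g$ is the genus of $K'$. Therefore $\deg\rad\fd(R)\gg n^2$.

In case (c), Belyi's theorem \cite[Section 12.2]{BG} provides a non-constant $\varphi\in K(E)$, unramified outside $\{0,1,\infty\}$, with $\varphi(O)\in\{0,1,\infty\}$. By the Riemann--Hurwitz formula, the reduced divisor $W=\varphi^{-1}\{0,1,\infty\}$ has degree $\deg\varphi$. With finitely many exceptions, a prime counted in $\cond(\varphi(R))$ is a prime at which $R$ meets $W$. So
\[
\cond(\varphi(R))\leq\deg\rad\fd(R)+h_{W-(O)}(R)+O(1),
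\]
where $h_{W-(O)}$ is a Weil height for $W-(O)$. As $n\to\infty$ we have $h_{W-(O)}(R)=(\deg\varphi-1+o(1))\hat h(R)$ and $h(\varphi(R))=(\deg\varphi+o(1))\hat h(R)$. The $abc$ conjecture now gives $\deg\rad\fd(R)\geq(1-o(1))\hat h(R)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{prim}}\label{secproof}

Let $\Gamma\subseteq E(K)$ be a torsion-free subgroup of rank $s\geq2$. Up to Proposition \ref{lattices}, the constants depend only on $K$, $E$ and $\Gamma$. For $y=(y_1,y_2)\in\Gamma^2$ put
\[
\abs y^2=\abs{y_1}^2+\abs{y_2}^2,\qquad\fg(y)=\gcd(\fd(y_1),\fd(y_2)).
\]
Thus $\Gamma^2$ is a lattice in a Euclidean space of dimension $2s$. We will use that, for $\kappa\geq1$, a ball of radius $M$ in this space can be split into $O(\kappa^{2s})$ sets of diameter less than $M/\kappa$.

Let $\pi=(x,x):E\times E\to\PP^1\times\PP^1$. Its fibres are the orbits of the four maps $(y_1,y_2)\mapsto(\pm y_1,\pm y_2)$, and $h(\pi(y))=2\abs y^2+O(1)$. We define the degree of a curve $C\subset E\times E$ as its intersection number with $(\{O\}\times E)+(E\times\{O\})$, that is, as the sum of the degrees of the two projections of $C$. It is invariant under translations. By a \emph{coset} we mean a translate of an elliptic subcurve of $E\times E$.

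We first count the lattice points on a curve. It is important that the bound does not depend on the height of the curve.

\begin{lemma}\label{curve}
Let $C\subset E\times E$ be an irreducible curve over $\overline K$ of degree $d$ that is not a coset, and let $H\geq2$. The set $W=\{y\in C\cap\Gamma^2:\abs y^2\leq H\}$ has $O(d^{4s+2}\log H)$ elements.
\end{lemma}
\begin{proof}
Put $\mu=4(8d^2+1)$. We may assume that $\#W\geq\mu$. Among the subsets of $W$ with $\mu$ elements choose one, $W_0$, of smallest diameter $\lambda$. Then $\lambda\gg1$. After translating $C$ and $W$, we may assume that $W_0$ contains the origin and that $\abs y\leq2\sqrt H$ on $W$.

Let $t\in\Gamma^2$. Since $C$ is not a coset, both its projections are non-constant. So the bidegree of $\pi(C-t)$ has its entries between $1$ and $2d$. This curve contains $\pi(W_0-t)$, which consists of more than $8d^2$ points of height $O(\lambda^2+\abs t^2)$.

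Call $t$ \emph{special} if $\pi(C-t)=\pi(C)$. In that case $C-t$ is the image of $C$ under one of the four sign changes. Two values of $t$ that belong to the same sign change differ by an element of the stabilizer of $C$. The stabilizer is finite because $C$ is not a coset, and $\Gamma^2$ is torsion-free. So there are at most four special $t$.

Suppose that $y$ and $y+t$ are in $W$ and that $t$ is not special. Then $\pi(y)$ lies on the two distinct curves $\pi(C)$ and $\pi(C-t)$. Lemma \ref{bezout}, with $e=2d$, gives a constant $c_1\geq1$ such that
\begin{equation}\label{mum}
\abs y\leq c_1d^2(\lambda+\abs t).
\end{equation}

Put $M_0=2c_1d^2\lambda$. The ball $\abs y\leq M_0$ splits into $O(d^{4s})$ sets of diameter less than $\lambda$. By the minimality of $\lambda$, each has fewer than $\mu$ points of $W$. This accounts for $O(d^{4s+2})$ points. For $M\geq M_0$, the shell $M<\abs y\leq2M$ splits into $O(d^{4s})$ sets of diameter less than $M/(2c_1d^2)$. If two points $y$ and $y+t$ of $W$ lie in one of these sets, then \eqref{mum} fails, so $t$ is special. Hence each set has at most four points of $W$. The rest of $W$ is covered by $O(\log H)$ such shells.
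\end{proof}

A coset may contain many lattice points, but their greatest common divisors all divide one small ideal.

\begin{lemma}\label{coset}
Let $C$ be a coset of degree $d$ and let $H\geq2$. Suppose that $C$ contains a point $y_0\in\Gamma^2$ with independent coordinates and $\abs{y_0}^2\leq H$. Then
\[
\deg\lcm_{y\in C\cap\Gamma^2}\fg(y)\ll d^2H.
\]
\end{lemma}
\begin{proof}
All endomorphisms of $E$ are defined over an extension of $K$ of degree at most $2$. Passing to it multiplies degrees of ideals and heights by the same factor, so we may assume that they are defined over $K$.

Write $C=y_0+B$ and let $p_1,p_2:B\to E$ be the projections, which have degree at most $d$. If $p_1=0$, put $\phi(y)=y_1$. Otherwise put
\[
\phi(y)=p_2\hat p_1(y_1)-(\deg p_1)y_2,
\]
where $\hat p_1$ is the dual isogeny. The homomorphism $\phi:E\times E\to E$ is non-zero and vanishes on $B$. So it takes a single value $R=\phi(y_0)$ on $C$. We have $R\neq O$ by independence, and $\abs R\leq2d\sqrt H$. By Lemma \ref{cong}, $\fg(y)$ divides $\fd(R)$ for every $y\in C\cap\Gamma^2$. We conclude by \eqref{triv}.
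\end{proof}

We come to the determinant. Translate a cluster of points by one of its members. The cluster becomes a set of points of small height, while the origin becomes a single point of large height. That one point is congruent to each of the others modulo the corresponding gcd.

\begin{lemma}\label{det}
There is a constant $c_2\geq1$ with the following property. Let $D$ be an integer with $1\leq D\leq\sqrt H$. Let $Y\subset\Gamma^2$ be a non-empty set of diameter at most $\sqrt H/D$, with $\abs y^2\leq H$ on $Y$. Then either $Y$ is contained in a union of irreducible curves of total degree at most $4D$, or there is a subset $J\subseteq Y$ with
\[
\#J\geq D^2\qquad\text{and}\qquad\deg\lcm_{y\in J}\fg(y)\leq c_2DH.
\]
\end{lemma}
\begin{proof}
Fix $y_*\in Y$ and put $z_*=\pi(-y_*)$ and $z_y=\pi(y-y_*)$ for $y\in Y$. Then
\[
h(z_*)\ll H,\qquad h(z_y)\ll H/D^2.
\]
Let $N=(D+1)^2$. For $z\in\PP^1(K)^2$, let $\nu(z)\in K^N$ be the vector of all monomials of bidegree $(D,D)$ in a choice of coordinates of $z$. It is non-zero and has height $Dh(z)$.

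Suppose that the vectors $\nu(z_y)$ do not span $K^N$. Then the $z_y$ lie on a curve of bidegree $(D,D)$. Its pull-back by $\pi$ has degree $4D$ and contains $Y-y_*$, so we are in the first case.

Otherwise we can complete $\nu(z_*)$ to a basis of $K^N$ with vectors $\nu(z_y)$, for $y$ in a set $J\subseteq Y$ with $N-1$ elements. Let $\Delta\neq0$ be the determinant of this basis. At every place, the absolute value of $\Delta$ is at most the product of the maximum norms of its rows, with an extra factor $N!$ at an archimedean place. Suppose that $\p^i\mid\fg(y)$ for some $y\in J$. By Lemma \ref{cong}, $z_y$ and $z_*$ are congruent modulo $\p^i$. Once the rows are scaled to be primitive at $\p$, two of them are proportional modulo $\p^i$, and the determinant is divisible by $\p^i$. The product formula therefore gives
\begin{align*}
\deg\lcm_{y\in J}\fg(y)&\leq Dh(z_*)+D\sum_{y\in J}h(z_y)+O(N\log N)\\
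&\ll DH+D^3\cdot\frac H{D^2}+D^3\ll DH.\qedhere
\end{align*}
\end{proof}

By \eqref{triv}, a non-zero point with $\abs y^2\leq H$ has $\deg\fg(y)\ll H$. We can now show that this bound is seldom approached.

\begin{proposition}\label{gap}
Let $H\geq2$ and $T\geq1$. Let $Y\subset\Gamma^2$ be a set of points $y$ with independent coordinates and $\abs y^2\leq H$. Suppose that there are pairwise coprime ideals $\fa_y$, for $y\in Y$, with
\[
\fa_y\mid\fg(y)\qquad\text{and}\qquad\deg\fa_y\geq H/T.
\]
Then $\#Y\ll T^{6s+2}\log H$.
\end{proposition}
\begin{proof}
Let $D$ be the smallest integer greater than $c_2T$. If $D>\sqrt H$, the whole ball has $O(H^s)=O(T^{2s})$ lattice points and we are done. Otherwise split $Y$ into $O(D^{2s})$ sets of diameter at most $\sqrt H/D$, and let $Y'$ be one of them.

If $J\subseteq Y'$ has at least $D^2$ elements, then by coprimality
\[
\deg\lcm_{y\in J}\fg(y)\geq D^2H/T>c_2DH.
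\]
So Lemma \ref{det} shows that $Y'$ lies on irreducible curves $C_i$ of degrees $d_i$, with $\sum d_i\leq4D$. If $C_i$ is not a coset, it has $O(d_i^{4s+2}\log H)$ points of $Y'$ by Lemma \ref{curve}. If it is a coset, it has $O(d_i^2T)$ points of $Y'$ by Lemma \ref{coset} and coprimality. Hence $\#Y'\ll D^{4s+2}\log H$, and $\#Y\ll D^{6s+2}\log H$.
\end{proof}

If $L\subseteq\Gamma$ is a subgroup of rank $2$ with basis $(v,w)$, put $\fg(L)=\fg(v,w)$. By Lemma \ref{cong} this does not depend on the basis. The covolume of $L$ is the area of the parallelogram spanned by $v$ and $w$.

\begin{proposition}\label{lattices}
Let $X\geq2$. Let $\mathcal L$ be a set of at most $X$ subgroups of $\Gamma$, each generated by two independent points and of covolume at most $X$. Then
\[
\deg\lcm_{L\in\mathcal L}\fg(L)\ll X^{2-1/(12s+6)}.
\]
\end{proposition}
\begin{proof}
Assign each prime to one $L$ for which its exponent in $\fg(L)$ is maximal. This writes the least common multiple as a product of pairwise coprime ideals $\fa_L$, with $\fa_L\mid\fg(L)$. Let $y_L=(v_L,w_L)$ be a reduced basis of $L$, so that
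\[
\abs{v_L}\leq\abs{w_L},\qquad\abs{v_L}\abs{w_L}\leq\tfrac2{\sqrt3}X.
\]
The points $y_L$ are distinct and have independent coordinates. By \eqref{triv},
\begin{equation}\label{mink}
\deg\fa_L\leq\deg\fg(L)\ll\abs{v_L}^2\ll X.
\end{equation}

Put $T=X^{1/(12s+6)}$. The $L$ with $\deg\fa_L<X/T$ contribute at most $X^2/T$ to the degree. For the others, \eqref{mink} gives $\abs{v_L}^2\gg X/T$, and hence $\abs{y_L}^2\leq c_3XT$ for a constant $c_3\geq1$. Apply Proposition \ref{gap} with $c_3XT$ in place of $H$ and $c_3T^2$ in place of $T$. It shows that there are $O(T^{12s+4}\log X)$ such $L$. By \eqref{mink}, their contribution is
\[
\ll XT^{12s+4}\log X=X^2T^{-2}\log X\ll X^2/T.\qedhere
\]
\end{proof}

From now on in this section, $P$ and $Q$ are independent and $\Gamma=\Z P+\Z Q$, so $s=2$. Fix $n$ and put
\[
R=nP+Q,\qquad L_r=\Z R+\Z\,rP,\qquad\fG_X=\lcm_{1\leq r\leq X}\fg(L_r).
\]
The subgroup $L_r$ has index $r$ in $\Gamma$, so its covolume is $O(r)$. Proposition \ref{lattices} gives, uniformly in $n$,
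\begin{equation}\label{GX}
\deg\fG_X\ll X^{2-1/30}\qquad(X\geq1).
\end{equation}
For $m<n$, the points $R$ and $mP+Q$ generate $L_{n-m}$. So the prime-to-$S$ part of $\gcd(B_m,B_n)$ is $\fg(L_{n-m})^2$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\p^i$ divide $\fd(R)$, with $i\geq 1$, and let $r_0$ be the order of $P$ modulo $\p^i$. Then $\p^i$ divides $\fg(L_r)$ exactly when $r_0\mid r$, and this happens for at most $n/r_0$ values $r<n$. The sum of $\deg\p$ over the pairs $(\p,i)$ with $r_0\leq X$ is $\deg\fG_X$. We group the pairs according to $2^{j-1}<r_0\leq2^j$ and use \eqref{GX}, obtaining
\[
\sum_{r=1}^{n-1}\deg\fg(L_r)\leq\sum_{1\leq2^j\leq2n}\frac{2n}{2^j}\deg\fG_{2^j}\ll n^{2-1/30}.
\]

Now let $\p\in S$. The equation is integral, so the points whose abscissa has valuation at most $-2i$ still form a group. Hence $\ord_\p\gcd(B_m,B_n)$ is at most the exponent of $\p$ in the denominator of $x((n-m)P)$. By the theory of the formal group \cite[Theorem IV.6.4]{AEC}, this exponent is $O(1+\ord_\p(n-m))$. So the primes of $S$ contribute $O(n\log n)$ in all, and the inequality is proved. All the constants in its proof can be computed.

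The last two assertions follow from \eqref{siegel}, since $\gcd(B_n,B_1\cdots B_{n-1})$ divides $\prod_{m<n}\gcd(B_m,B_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
If $B_n$ has no primitive divisor, then every prime that divides $\fd(R)$ divides $\fG_n$. By \eqref{GX}, $\deg\rad\fd(R)\ll n^{2-1/30}$. For large $n$ this contradicts Lemma \ref{radical}.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{prim} remain true if $P$ and $Q$ are only linearly independent over $\Z$. The new case is that of a curve with complex multiplication and a relation $gQ=\phi(P)$, with $g$ a non-zero integer and $\phi\in\End(E)\setminus\Z$. Then $gR=(gn+\phi)(P)$, so every order $r_0$ above divides the positive integer $\deg(gn+\phi)$. This integer is $O(n^2)$, so there are $O(n^\varepsilon)$ such orders. Each contributes at most $(n/r_0)\deg\fg(L_{r_0})$ to $\sum_{r<n}\deg\fg(L_r)$, and this is $O(n)$ as in \eqref{mink}. Together with \cite{VCM}, this covers all pairs of points over number fields in Theorem \ref{prim}.
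\end{remark}

\section{Application to a more general case}

A prime that divides both $A_m$ and $A_n$ may come from two different zeros of $f$. We then have to work in a group of rank $3$, but the subgroups involved still have covolume $O(n)$.

\begin{lemma}\label{two}
Let $P,Q,Q'\in E(K)$. Let $\mathcal M$ be the set of the $m$ with $1\leq m<n$ such that $nP+Q$ and $mP+Q'$ are independent. Then
\[
\deg\lcm_{m\in\mathcal M}\gcd\bigl(\fd(nP+Q),\fd(mP+Q')\bigr)\ll n^{2-1/42},
\]
with a constant that does not depend on $n$.
\end{lemma}
\begin{proof}
We have $\fd(R)\mid\fd(eR)$ for every integer $e$. So we may multiply the three points by the order of $E(K)_{\mathrm{tors}}$, and assume that they generate a torsion-free group $\Gamma$. If $\mathcal M$ is not empty, its rank is $2$ or $3$. In $\bigwedge^2(\Gamma\otimes\R)$ we have
\[
(nP+Q)\wedge(mP+Q')=n\,P\wedge Q'-m\,P\wedge Q+Q\wedge Q'.
\]
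Hence the two points generate a subgroup of covolume $O(n)$, and we can apply Proposition \ref{lattices}.
\end{proof}

It remains to choose a zero of $f$ for which the dependent pairs do no harm.

\begin{lemma}\label{choice}
Suppose that the endomorphisms of $E$ are defined over $K$. Let $P\in E(K)$, and let $\mathcal Q\subset E(K)$ be a finite set that contains a point independent of $P$. Then there is $Q\in\mathcal Q$, independent of $P$, with the following property for all large $n$. If $Q'\in\mathcal Q$ and $1\leq m<n$, and if the points $R=nP+Q$ and $R'=mP+Q'$ are dependent, then $R'$ is torsion or $R'-R$ is a non-zero torsion point.
\end{lemma}
\begin{proof}
A point is independent of $P$ exactly when it has positive distance from the span of $\End(E)P$ in $E(K)\otimes\R$. Choose $Q\in\mathcal Q$ for which this distance is positive and as small as possible. Adding a multiple of $P$ does not change the distance, so we may also require that $Q+jP\notin\mathcal Q$ for all $j\geq1$.

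Let $F$ be the field $\End(E)\otimes\Q$ and fix $Q'\in\mathcal Q$. If $R$ and $R'$ are dependent, then $R'=\beta R$ in $E(K)\otimes\Q$ for some $\beta\in F$. Thus $Q'=\alpha P+\beta Q$ with $\alpha=\beta n-m$, and $\alpha,\beta\in F$ are determined by $Q'$. We may assume that the equation $m=\beta n-\alpha$ has a solution $1\leq m<n$ for infinitely many $n$, since otherwise there is nothing to prove for $Q'$. Then $\beta$ is rational and $0\leq\beta\leq1$. The distance attached to $Q'$ is $\beta$ times the one attached to $Q$, so $\beta$ is $0$ or $1$. If $\beta=0$, then $R'$ is torsion. If $\beta=1$, then $R'-R$ is torsion, and it is non-zero because $Q'\neq Q+(n-m)P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since all the values $f(mP)$ lie in $\PP^1(K)$, it is enough to prove the theorem over a finite extension of $K$. So we assume that the endomorphisms of $E$ and the zeros and poles of $f$ are defined over $K$. Let $\mathcal Q$ be the set of the opposites of the zeros of $f$, and let $\mu_{Q'}$ be the multiplicity of the zero $-Q'$. Enlarge $S$ so that, outside $S$, the zeros and poles have distinct reductions and the divisor of $f$ has no vertical component. Then, for $\p\notin S$ and $f(mP)\notin\{0,\infty\}$,
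\begin{equation}\label{ordA}
\ord_\p A_m=\sum_{Q'\in\mathcal Q}\mu_{Q'}\ord_\p\fd(mP+Q').
\end{equation}

Take $Q$ as in Lemma \ref{choice}, let $n$ be large, and put $R=nP+Q$. By \eqref{ordA}, $\fd(R)$ divides $A_n$. Let $\fG$ be the least common multiple of the ideals
\[
\gcd\bigl(\fd(R),\fd(mP+Q')\bigr),\qquad Q'\in\mathcal Q,\quad1\leq m<n,\quad f(mP)\notin\{0,\infty\}.
\]
Here $mP+Q'\neq O$. If the two points are dependent, Lemmas \ref{choice} and \ref{cong} show that the gcd divides $\fd(t)$ for a non-zero torsion point $t\in E(K)$, and there are finitely many such points. The independent pairs are covered by Lemma \ref{two}. Therefore
\[
\deg\fG\ll n^{2-1/42}.
\]

If $A_n$ has no primitive divisor, then $\rad\fd(R)$ divides $\fG$ by \eqref{ordA}. In cases (a) and (b) this contradicts Lemma \ref{radical} for large $n$, since $2-1/42<1.98$.

Finally, let $K$ be any number field and suppose that $A_n$ has no primitive prime power. For every $\p\mid\fd(R)$ there is $m<n$ with $\ord_\p\fd(R)\leq\ord_\p A_m$. By \eqref{ordA}, $\fd(R)$ divides $\fG^\mu$, where $\mu=\sum\mu_{Q'}$. For large $n$ this contradicts \eqref{siegel}.
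\end{proof}

\begin{remark}
Over a number field, the only obstacle left to the conjecture of \cite{ES} is a question of multiplicities. Let $P$ and $Q$ be independent. By \eqref{GX} and \eqref{siegel}, a term without a primitive divisor satisfies
\[
\deg B_n\gg n^{1/30}\deg\rad B_n,
\]
so its primes occur with very large exponents on average. When $Q=O$, the formal group controls the exponent of a prime in all the terms after its first appearance. For independent points it gives no such control, and we do not know how to exclude these terms unconditionally.
\end{remark}

\end{document}
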